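# Parabolic boundary-value problems and backward uniqueness in classes of generalized smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a solution of a parabolic problem with infinitely smooth coefficients can vanish in finite time. This happens already for the Dirichlet problem for one second-order equation whose principal part is analytic and independent of time. We also find the exact smoothness in time that excludes it. Suppose that the time derivatives of order $l$ of the coefficients are bounded by $C^{l+1}l!\,\varphi(l)^l$. Then backward uniqueness holds for all Petrovskii parabolic problems if and only if $\int_1^\infty dr/(r\varphi(r))=\infty$.

## Introduction

This paper concerns the question whether a solution of a general parabolic boundary-value problem is determined by its final state. This property is called backward uniqueness. It underlies the final-value problem and, by duality, approximate controllability by initial data.

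The forward theory of such problems goes back to Agranovich and Vishik [2], Solonnikov, Eidelman, and Lions and Magenes. Los, Mikhailets and Murach [15, 16] refined it by measuring regularity with a function parameter. Their isomorphism theorems require only the Petrovskii condition, the covering condition and smoothness of the data of the problem. No symmetry is involved.

The backward theory has needed an extra hypothesis of one of two kinds. Either the coefficients are analytic or quasi-analytic in time [8, 20], or the principal part is self-adjoint or satisfies a related commutator condition [1, 5, 14]. The known counterexamples for second-order equations have coefficients that are not Lipschitz continuous in time [7, 17, 18]. As far as we know, it has remained undecided whether smoothness alone gives backward uniqueness.

We prove that it does not. For every $\theta\in(0,1]$ there is a potential $V\in C^\infty$ such that the equation
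$$
u_t=\Delta u-\theta e^{-ix}u_{xy}-V(x,y,t)\,u
$$
on the two-dimensional torus has a nonzero smooth solution that vanishes identically after a finite time (Theorem 2.1).

A function parameter then describes exactly how much smoothness is needed. Let the coefficients satisfy $|\partial_t^la|\le C^{l+1}l!\,\varphi(l)^l$. Our main result (Theorem 3.1) states that all parabolic problems with such coefficients have backward uniqueness if and only if
$$
\int_1^\infty\frac{dr}{r\,\varphi(r)}=\infty. \tag{0.1}
$$
Thus backward uniqueness fails in every Gevrey class of order greater than one. For $\varphi(r)=\ln^\gamma(er)$ it holds precisely when $\gamma\le1$. Sufficiency of (0.1) is classical in substance, and we derive it from the isomorphism theorem of [15]. Necessity is new.

The method is as follows. We construct an elliptic operator for which an eigenfunction with eigenvalue $k^2$ can grow out of exponentially small data in a short time. The eigenfunctions can therefore be replaced, one after another, by more rapidly decaying ones at an exponentially small cost. The times needed for the replacements have a finite sum.

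The paper has three sections. Section 1 introduces the smoothness classes and two auxiliary lemmas. Section 2 constructs the vanishing solutions on tori. Section 3 treats general parabolic problems in a cylinder and ends with bibliographical comments.

## 1. Generalized smoothness in time

In this section we define the classes of coefficients. We then construct a change of time adapted to a given class and prove a gluing lemma for holomorphic functions. All functions are complex-valued, and $C,c$ denote positive constants whose values may change.

### 1.1. Function classes

Let $\Phi$ be the set of nondecreasing functions $\varphi:[1,\infty)\to[1,\infty)$ of at most polynomial growth. We put $\varphi(0):=1$.

Let $Y$ be a compact manifold, possibly with boundary, and let $J$ be a closed interval. A function $a\in C^\infty(Y\times J)$ belongs to $C^\varphi$ if, for every differential operator $\mathcal D$ on $Y$ with smooth coefficients, there is a $C$ such that
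$$
|\partial_t^l\,\mathcal Da|\le C^{l+1}\,l!\,\varphi(l)^l\qquad\text{for all } l\ge0 .
$$
The choice $\varphi\equiv1$ gives analyticity in $t$, and $\varphi(r)=r^{\gamma-1}$ gives the Gevrey class of order $\gamma$. Every nondecreasing slowly varying parameter $\varphi\geq1$ of the kind used in [15] lies in $\Phi$.

We use the Denjoy–Carleman theorem [11, Theorem 1.3.8] in the following form. *Let (0.1) hold and let $g\in C^\infty(J)$ satisfy $|g^{(l)}|\le C^{l+1}l!\,\varphi(l)^l$. If $g$ and all its derivatives vanish at one point, then $g=0$.*

### 1.2. A change of time

**Lemma 1.1.** *Suppose that $\varphi\in\Phi$ does not satisfy (0.1), and let $\alpha>0$. There is a function $\delta$, holomorphic for $\operatorname{Re}s>0$ and positive and integrable on $(0,\infty)$, with the following properties.*

(i) *$\delta(s)\ge c(1+s)^{-2}$ for $s>0$. Moreover, $\delta(s+h)/\delta(s)\to1$ as $s\to+\infty$, uniformly for $h$ in bounded subsets of $\mathbb C$.*

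(ii) *$\delta(s)^{-l}\exp(-e^{\alpha s})\le C^{l+1}\varphi(l)^l$ for all $s\ge1$ and all integers $l\ge0$.*

*Proof.* The sequence $b_j:=j^{-2}+1/\varphi(e^{\alpha j/2})$ is decreasing. It is summable because the integral in (0.1) converges. Put
$$
\delta(s):=\sum_{j\ge1}(b_j-b_{j+1})e^{-s/j}.
$$
Then $\int_0^\infty\delta\,ds=\sum j(b_j-b_{j+1})<\infty$. Keeping only the terms with $j\ge s$, we get $\delta(s)\ge e^{-1}b_{\lceil s\rceil}$, which gives the lower bound in (i).

Let $h$ be bounded. The terms with $j\le\sqrt s$ contribute $O(e^{-\sqrt s})$ to $\delta(s+h)-\delta(s)$, and the other terms contribute $O(s^{-1/2}\delta(s))$. This proves (i).

If $l\ge e^{\alpha(s+1)/2}$, then $\delta(s)\ge1/(e\varphi(l))$, and (ii) follows. Otherwise the left-hand side of (ii) is at most
$$
\exp\bigl(e^{\alpha(s+1)/2}\ln(C(1+s)^2)-e^{\alpha s}\bigr),
$$
which is bounded for $s\geq1$. ∎

### 1.3. Gluing holomorphic functions

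Put $\beta:=10^{-8}$ and
$$
O_n:=\{s\in\mathbb C:\ n-\beta<\operatorname{Re}s<n+1+\beta,\ |\operatorname{Im}s|<\beta\},\qquad \Sigma:=\bigcup_{n\ge n_0}O_n .
$$
Only consecutive rectangles $O_n$ intersect.

**Lemma 1.2.** *Let $\mathcal X$ be a Banach space, and let $Z$ be a holomorphic function on $\Sigma$ without zeros. For $n>n_0$, let $g_n:O_{n-1}\cap O_n\to\mathcal X$ be holomorphic with $\|g_n\|\le2^{-n}|Z|$. Then there are holomorphic functions $h_n:O_n\to\mathcal X$ such that*
$$
h_n-h_{n-1}=g_n\ \text{ on }O_{n-1}\cap O_n,\qquad \|h_n\|\le C|Z|\ \text{ on }O_n,
$$
*where $C$ is an absolute constant.*

*Proof.* Take a smooth function $\vartheta$ on $\mathbb R$ equal to $0$ on $(-\infty,-\beta/2]$ and to $1$ on $[\beta/2,\infty)$. Put $g_{n_0}:=0$ and
$$
\widetilde h_n:=\bigl(1-\vartheta(\operatorname{Re}s-n)\bigr)g_n-\vartheta(\operatorname{Re}s-n-1)\,g_{n+1},
$$
each term being extended by zero to $O_n$. Then $\widetilde h_n-\widetilde h_{n-1}=g_n$. Hence the functions $Z^{-1}\bar\partial\widetilde h_n$ define one function $F$ on $\Sigma$, and $\|F\|\le C2^{-n}$ on $O_n$. Since $F$ is bounded and integrable, its Cauchy transform $F_1:=F*(\pi s)^{-1}$ is bounded, and $\bar\partial F_1=F$. We take $h_n:=\widetilde h_n-ZF_1$. ∎

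## 2. Parabolic equations on a torus

This section contains the constructions. We first state two theorems on solutions that vanish in finite time. Both rest on one family of special solutions of an equation with time-independent coefficients.

### 2.1. Equations with vanishing solutions

Let $x,y,w$ be the coordinates on $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. We write $D_x:=-i\partial_x$, and similarly for $y$ and $w$. Fix the constants
$$
a:=10^6,\qquad \eta:=10^{-9},\qquad r:=1-\eta/100,\qquad \rho:=-\tfrac12\ln r .
$$
For an arbitrary $\theta\in(0,1]$ consider the operator
$$
\mathcal A:=-\Delta-\theta e^{-ix}D_xD_y-W(x)\,e^{-iw}D_w,\qquad W(x):=\frac{\theta}{1-re^{ix}}. \tag{2.1}
$$
It is strongly elliptic, and it tends to $-\Delta$ as $\theta\to0$. Its coefficients are bounded and holomorphic on the complex torus $\mathbb T^3_\rho$, defined by $|\operatorname{Im}x|,|\operatorname{Im}y|,|\operatorname{Im}w|<\rho$. On functions independent of $w$ it acts as the operator $\mathcal A_2:=-\Delta-\theta e^{-ix}D_xD_y$ on $\mathbb T^2$.

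We call a function $u$, smooth for $t\geq0$, a *vanishing solution* of an equation if it satisfies the equation, $u(\cdot,0)\not\equiv0$, and $u=0$ for all $t\ge T$, where $T<\infty$.

**Theorem 2.1.** *Let $\gamma>2$. There is a potential $V$ on $\mathbb T^2\times[0,\infty)$, analytic in the spatial variables and of Gevrey order $\gamma$ in $t$, such that the equation*
$$
\partial_tu+\mathcal A_2u+Vu=0
$$
*has a vanishing solution. On $\mathbb T^3$, with $\mathcal A$ in place of $\mathcal A_2$, the same is true for every $\gamma>1$.*

**Theorem 2.2.** *Suppose that $\varphi\in\Phi$ does not satisfy (0.1). There are functions $q_0,q_1\in C^\varphi$ on $\mathbb T^3\times[0,\infty)$, analytic in the spatial variables, such that the equation*
$$
\partial_tu+\mathcal Au+q_1D_yu+q_0u=0 \tag{2.2}
$$
*has a vanishing solution.*

In both theorems the time $T$ and the suprema of the added coefficients can be made arbitrarily small, and these coefficients vanish for $t\ge T$.

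We shall use the following observation twice. Suppose that a smooth function $u$ satisfies a strongly parabolic equation on the torus for $t<T$, and that the coefficients remain smooth across $t=T$. By existence and uniqueness for the Cauchy problem, $u$ extends smoothly to all later times. If $u(\cdot,t)\to0$ uniformly along a sequence $t\to T$, the extension is zero for $t\ge T$.

### 2.2. Special solutions

Let $\mathcal W$ be the Banach algebra of series $f(x)=\sum_{l\ge0}\widehat f(l)e^{ilx}$ with the norm $\sum|\widehat f(l)|e^{\rho l}$. It contains $W$. For $\kappa\ge2$ put
$$
\mathcal B:=D_x^2-\kappa e^{-ix}D_x,\qquad \chi(\mu):=-\mu e^{-\kappa}\prod_{l\ge1}\Bigl(1-\frac\mu{l^2}\Bigr).
$$

**Lemma 2.1.** *There is an entire family $K(\mu)$ of bounded operators on $\mathcal W$ such that $(\mathcal B-\mu)K(\mu)f=\chi(\mu)f$ and*
$$
\max\{|\chi(\mu)|,\|K(\mu)\|\}\le(1+2|\mu|)\,e^{6|\mu|/\kappa}. \tag{2.3}
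$$
*The function $K(0)f$ is constant for every $f$. If $\mu\le0$ and $\widehat f\ge0$, then $g:=K(\mu)f$ satisfies*
$$
\widehat g\ge0,\qquad \widehat g(0)\ge e^{-\kappa}\sum_{j\ge0}\frac{\kappa^j}{j!}\widehat f(j). \tag{2.4}
$$

*Proof.* We have $\mathcal Be^{ilx}=l^2e^{ilx}-\kappa l\,e^{i(l-1)x}$. Hence, if $\mu$ is not the square of an integer, the equation $(\mathcal B-\mu)g=\chi(\mu)e^{ijx}$ has the solution $g=\sum_{h=0}^jK_{hj}e^{ihx}$, where
$$
K_{hj}=\frac{\chi(\mu)}{h^2-\mu}\prod_{l=h+1}^j\frac{\kappa l}{l^2-\mu}.
$$
After cancellation these entries become the entire functions
$$
K_{0j}=e^{-\kappa}\frac{\kappa^j}{j!}\prod_{l>j}\Bigl(1-\frac\mu{l^2}\Bigr),\qquad
K_{hj}=-\frac{\mu e^{-\kappa}}{h^2}\prod_{l=h+1}^j\frac\kappa l\prod_{\substack{l\ge1\\ l\notin[h,j]}}\Bigl(1-\frac\mu{l^2}\Bigr)\quad(h\ge1).
$$
They define $K(\mu)$ on finite sums, and they give (2.4) and the assertion about $K(0)$.

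Since $h\le j$, the weights $e^{\rho h}$ can only decrease the norm. Thus both $|\chi(\mu)|$ and $\|K(\mu)\|$ are at most $(1+2|\mu|)e^{-\kappa}\prod_{l\ge1}M_l$, where
$$
M_l:=\max\{\kappa/l,\ 1+|\mu|/l^2\}.
$$
These factors satisfy
$$
M_l\le\frac\kappa l\max\Bigl\{1,\frac{2|\mu|}{\kappa l}\Bigr\}\quad\text{if } l\le\frac\kappa2,\qquad
M_l\le\max\Bigl\{1,\frac\kappa l\Bigr\}\Bigl(1+\frac{|\mu|}{l^2}\Bigr)\quad\text{if } l>\frac\kappa2 .
$$
Now $\prod_{l\ge1}\max\{1,A/l\}\le e^A$ for $A\ge0$, and $\sum_{l>\kappa/2}l^{-2}\le4/\kappa$. Therefore $\prod M_l\le e^{\kappa+6|\mu|/\kappa}$, which is (2.3). The remaining assertions extend from finite sums to $\mathcal W$ by density. ∎

The function $e^{iky-k^2t}$ solves $(\partial_t+\mathcal A)u=0$. The next lemma shows that it can be reached almost exactly from very small data.

**Lemma 2.2.** *Let $k$ be a sufficiently large integer, let $L:=\lfloor\eta\theta k\rfloor$, and let $p$ be an integer with $0\le p\le L$. Put*
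$$
N:=(p+1)L,\qquad d:=(p+1)/L .
$$
*There is a function $U=U_{k,p}$, entire in $t$, holomorphic on $\mathbb T^3_\rho$ and independent of $y$, such that*
$$
(\partial_t+\mathcal A)\bigl(e^{iky-k^2t}U\bigr)=0 .
$$
*With $\xi:=t/d$, it satisfies on $\mathbb T^3_\rho$ the estimates*
$$
|U|\le e^{-10N}\qquad\text{if } |\xi|\le1/a, \tag{2.5}
$$
$$
|U-1|\le e^{(3-\operatorname{Re}\xi/2)N}\qquad\text{if }\operatorname{Re}\xi\ge-1/a\text{ and }|\operatorname{Im}\xi|\le1/a. \tag{2.6}
$$
*If $p=0$, then $U$ is also independent of $w$.*

*Proof.* Take $\kappa:=\theta k$. For $f\in\mathcal W$ and an integer $m\ge0$, formula (2.1) gives
$$
(\mathcal A-k^2-\mu)\bigl(e^{iky+imw}f\bigr)=e^{iky}\bigl[e^{imw}(\mathcal B+m^2-\mu)f-m\,e^{i(m-1)w}Wf\bigr].
$$
Put $g_{p+1}:=1$ and $g_m(\mu):=K(\mu-m^2)\bigl(Wg_{m+1}(\mu)\bigr)$ for $m=p,\dots,0$. Define the entire functions
$$
v(\mu):=\sum_{m=0}^p\frac{e^{imw}}{m!}\Bigl(\prod_{h=0}^{m-1}\chi(\mu-h^2)\Bigr)g_m(\mu),\qquad P(\mu):=\prod_{m=0}^p\chi(\mu-m^2).
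$$
The terms containing $e^{imw}$ with $m<p$ cancel, and we obtain
$$
(\mathcal A-k^2-\mu)\bigl(e^{iky}v(\mu)\bigr)=\frac{P(\mu)}{p!}\,e^{iky+ipw}\,W. \tag{2.7}
$$

Since $\chi(0)=0$, we have $v(0)=g_0(0)$. By Lemma 2.1 this is a constant, which we denote by $v_*$. If $\widehat g\ge0$, the $j$-th coefficient of $Wg$ is at least $\theta r^j\widehat g(0)$. Applying (2.4) $p+1$ times, we find
$$
v_*\ge\bigl(\theta e^{-(1-r)\kappa}\bigr)^{p+1}.
$$
If $|\mu|\le aL^2$, then $|\mu-m^2|\le2aL^2$ for $m\le p$. Hence (2.3) gives, on $\mathbb T^3_\rho$,
$$
\frac{|v(\mu)|}{v_*}\le\Bigl[C_\theta L^2\exp\Bigl(\frac{12aL^2}\kappa+(1-r)\kappa\Bigr)\Bigr]^{p+1}\le e^{N/10}. \tag{2.8}
$$
Here we used $12aL^2/\kappa\le0.012L$ and $(1-r)\kappa\le0.01(L+1)$, and took $k$ large.

Consider the polynomial
$$
\omega(\mu):=\prod_{m=0}^p\ \prod_{l=L+1}^{2L}\Bigl(1-\frac\mu{m^2+l^2}\Bigr).
$$
It has degree $N$, its zeros lie in $[L^2,5L^2]$, and $P(\mu)/(\mu\,\omega(\mu))$ is entire. Put
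$$
U:=\frac1{2\pi i\,v_*}\oint_{|\mu|=aL^2}e^{-\mu t}\,\frac{v(\mu)}{\mu\,\omega(\mu)}\,d\mu .
$$
The required equation follows from (2.7) and Cauchy's theorem.

Note that $\mu t=N\xi\mu/L^2$. On the contour, $|\omega|\ge(a/5-1)^N\ge e^{12N}$, and $|e^{-\mu t}|\le e^N$ if $|\xi|\le1/a$. Together with (2.8), this proves (2.5).

The pole at $\mu=0$ contributes $1$ to $U$. So $U-1$ is the same integral taken over the circle $|\mu-3L^2|=\frac52L^2$. On that circle $|\omega|\ge10^{-N}$ and $|\mu|\ge L^2/2$. For $\xi$ as in (2.6) we also have
$$
\operatorname{Re}(\mu t)\ge N\bigl(3\operatorname{Re}\xi-\tfrac52|\xi|\bigr)\ge N\bigl(\tfrac12\operatorname{Re}\xi-8/a\bigr).
$$
Thus $|U-1|\le5\exp\bigl(N(0.1+\ln10+8/a-\operatorname{Re}\xi/2)\bigr)$, which implies (2.6). ∎

### 2.3. The equation with a potential

*Proof of Theorem 2.1.* Let $k_j:=\lfloor e^{\alpha j}\rfloor$ for $j\ge j_0$, where $\alpha>0$ is small and $j_0$ is large. Take $p_j:=0$ in the two-dimensional case and $p_j:=\lfloor L_j/j^2\rfloor$ in the three-dimensional case. Here $L_j,N_j,d_j,U_j$ are the objects of Lemma 2.2 for the pair $(k_j,p_j)$. The ratios $d_j/d_{j-1}$ and $N_j/N_{j-1}$ lie in $[1/2,2]$, and $\sum d_j<\infty$.

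Put $t_{j_0}:=0$, $t_{j+1}:=t_j+40d_j$ and $T:=\lim t_j$. Let
$$
E_j:=c_j\,e^{ik_jy-k_j^2t},\qquad \mathcal U_j:=E_j\,U_j(\cdot,t-t_j).
$$
The positive numbers $c_j$ are chosen so that $|E_j|=e^{5N_j}|E_{j-1}|$ for $t=t_j$ and real $y$. We have
$$
k_j\le k_j^2d_j\le2(\eta\theta)^{-2}N_j .
$$
Therefore, if $\alpha$ is small enough,
$$
e^{4N_j}\le|E_j/E_{j-1}|\le e^{6N_j}\qquad\text{on }\mathbb T^3_\rho\text{ for }|t-t_j|\le36d_j .
$$
Combining this with (2.5) and (2.6), we obtain
$$
\begin{aligned}
|\mathcal U_j/\mathcal U_{j-1}|&\le2e^{-4N_j}&&\text{if }|t-t_j|\le d_j/(2a),\\
|\mathcal U_{j-1}/\mathcal U_j|&\le2e^{-4N_j}&&\text{if }|t-t_j-35d_j|\le d_j/(2a).
\end{aligned} \tag{2.9}
$$
Here $t$ is complex, and the denominators have no zeros.

Fix a step function of Gevrey order $\gamma'>1$. Using its rescaled translates, define cutoffs $\psi_j(t)$ as follows. The function $\psi_j$ rises from $0$ to $1$ on the interval $|t-t_j|\le d_j/(4a)$. It falls back to $0$ on the interval $|t-t_{j+1}-35d_{j+1}|\le d_{j+1}/(4a)$, and it is locally constant elsewhere. Put
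$$
u:=\sum_{j\ge j_0}\psi_j\,\mathcal U_j\qquad\text{for } 38d_{j_0}\le t<T .
$$
At the initial time, $u=\mathcal U_{j_0}\ne0$. Outside the transition intervals, $(\partial_t+\mathcal A)u=0$, and there we put $V:=0$.

On a transition interval, $u=\mathcal U\,(1+\psi R)$. Here $R$ is one of the two ratios in (2.9), $\mathcal U$ is its denominator, and $\psi$ is the cutoff that varies. The equation holds there with
$$
V:=-\frac{\psi'R}{1+\psi R}.
$$
To estimate $V$, rescale time by $d_j$ and use the submultiplicative norm
$$
\sum_{l,\nu}\frac{h^{l+|\nu|}}{l!^{\gamma'}\nu!}\sup|\partial_\xi^l\partial^\nu f|,
$$
where $\xi$ is the rescaled time, $\partial^\nu$ are the spatial derivatives, and $h$ is small and fixed. The cutoff and its derivative have norms bounded independently of $j$. By (2.9) and the Cauchy inequalities, the norm of $R$ is $O(e^{-4N_j})$. Summing the geometric series, we get
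$$
|\partial_t^l\partial^\nu V|\le C^{1+l+|\nu|}\,l!^{\gamma'}\nu!\,d_j^{-l-1}e^{-4N_j}.
$$
In the two-dimensional case $d_j^{-1}=N_j$. In the three-dimensional case $d_j^{-1}\le C_\varepsilon N_j^\varepsilon$ for every $\varepsilon>0$. Since $N^{l+1}e^{-N}\le(l+1)!$, the function $V$, extended by zero for $t\ge T$, is of Gevrey order $\gamma'+1$ or $\gamma'+\varepsilon$ respectively. We choose $\gamma'$ and $\varepsilon$ according to $\gamma$.

Finally, for real $y$,
$$
\ln|E_j(t_j)|-\ln|E_{j-1}(t_{j-1})|=5N_j-40k_{j-1}^2d_{j-1}\to-\infty .
$$
Thus $u(\cdot,t_j)\to0$ uniformly. It remains to apply the observation at the end of Section 2.1 and to shift the origin of time. ∎

### 2.4. The equation with a drift

Cutoffs supported in short intervals are too costly in classes close to the quasi-analytic ones. We therefore construct coefficients that are holomorphic in time for $t<T$.

*Proof of Theorem 2.2.* **Step 1. The time variable.** Put $c_0:=(\eta\theta)^2/40$ and $\alpha:=c_0/1000$, and let $\delta$ be given by Lemma 1.1. Define
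$$
t(s):=-\int_s^\infty\delta,\qquad H(s):=e^{2\alpha s}\delta(s),\qquad E(s):=\exp\Bigl(-\int_1^sH\Bigr),
$$
$$
N=N(s):=c_0H(\operatorname{Re}s).
$$
We work on the half-strip $\Sigma$ of Section 1.3, with $n_0$ large, and write $\partial_t=\delta^{-1}\partial_s$. By Lemma 1.1(i), the ratio of $N$ to $e^{\alpha \operatorname{Re}s}$ grows exponentially. In particular, any fixed power of $e^{\operatorname{Re}s}$ is at most $e^{N/100}$ on $\Sigma$. We use this below without further mention.

Let $k_j:=\lfloor e^{2\alpha j}\rfloor$ and
$$
E_j:=E(2j)\exp\bigl(ik_jy-k_j^2\,(t(s)-t(2j))\bigr).
$$
This function solves $(\partial_t+\mathcal A)E_j=0$. Moreover,
$$
\ln(E_j/E)=ik_jy+\int_{2j}^s\bigl(e^{2\alpha s'}-k_j^2\bigr)\delta(s')\,ds' .
$$
For $|s-2j|\le5$ the real part of this expression is at most $(60\alpha+o(1))H(\operatorname{Re}s)$ in absolute value. Hence
$$
e^{-N/10}\le|E_j/E|\le e^{N/10}\qquad\text{on }\mathbb T^3_\rho\text{ for }|s-2j|\le5. \tag{2.10}
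$$

**Step 2. Exact solutions on the rectangles.** For $n\in\{2j,2j+3\}$ put
$$
U_j^n:=U_{k_j,p}\bigl(\cdot,\,t(s)-t(n)\bigr),\qquad p:=\bigl\lfloor\lfloor\eta\theta k_j\rfloor\,\delta(n)/40\bigr\rfloor .
$$
For this choice, the number $d$ of Lemma 2.2 equals $(1+o(1))\delta(n)/40$. So the variable $\xi$ of that lemma equals $40(s-n)+o(1)$ on $O_n$. Both the number $N$ of that lemma and the quantity $c_0\operatorname{Re}H(s)$ differ from $N(s)$ on $O_n$ by less than one per cent. Consequently:

- (2.6) applies on all of $O_n$;
- (2.5) applies on $O_{n-1}\cap O_n$;
- $\operatorname{Re}\xi\ge39$ on $O_n\cap O_{n+1}$.

Define
$$
u_{2j}:=E_{j-1}+E_jU_j^{2j}\quad\text{on }O_{2j},\qquad
u_{2j+1}:=E_j+E_{j-1}\bigl(1-U_{j-1}^{2j+1}\bigr)\quad\text{on }O_{2j+1}.
$$
Each $u_n$ solves $(\partial_t+\mathcal A)u_n=0$. The first formula turns $E_j$ on, and the second turns $E_{j-1}$ off. By (2.5), (2.6) and (2.10), on $\mathbb T^3_\rho$ we have
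$$
|u_n|\le e^{3.2N}|E|\ \text{ on }O_n,\qquad |u_n-u_{n-1}|\le e^{-9.5N}|E|\ \text{ on }O_{n-1}\cap O_n .
$$

**Step 3. A global approximate solution.** Apply Lemma 1.2 with $g_n:=u_n-u_{n-1}$ and $Z:=Ee^{-9c_0H}$, taking for $\mathcal X$ the space of bounded holomorphic functions on $\mathbb T^3_\rho$. The functions $u_n-h_n$ agree on the overlaps and define one holomorphic function $u$ on $\mathbb T^3_\rho\times\Sigma$. We have
$$
|h_n|\le C|Z|\le Ce^{-8.9N}|E|,\qquad |u|\le e^{3.3N}|E|. \tag{2.11}
$$
Put $f:=(\partial_t+\mathcal A)u$. On $O_n$ it equals $-(\partial_t+\mathcal A)h_n$. We apply the Cauchy inequalities to the bounded function $h_n/Z$ and use $|Z'/Z|\le CH(\operatorname{Re}s)$. This gives
$$
|f|\le e^{-8.8N}|E|\qquad\text{on }\mathbb T^3_{\rho/2}\text{ for }\operatorname{Re}s\ge n_0,\ |\operatorname{Im}s|\le\beta/2. \tag{2.12}
$$

**Step 4. Division.** We construct a first-order operator $Q$ with holomorphic coefficients such that $Qu=1$. From now on the spatial variables lie in $\mathbb T^3_{\rho/2}$.

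Put $P_n:=D_y-\lambda_n$, where $\lambda_{2j}:=k_j$ and $\lambda_{2j+1}:=k_{j-1}$. The operator $P_n$ annihilates the second term of $u_n$ and multiplies the first by $\pm(k_j-k_{j-1})$. Therefore (2.10) and (2.11) imply
$$
|P_nu|\ge e^{-N/5}|E|\qquad\text{on }O_n. \tag{2.13}
$$
Consider the operator $\mathcal R:=u\,D_y-(D_yu)$, which annihilates $u$. On $O_{n-1}\cap O_n$ a direct computation gives
$$
\frac1{P_nu}P_n-\frac1{P_{n-1}u}P_{n-1}=g_n^*\,\mathcal R,\qquad g_n^*:=\frac{\lambda_n-\lambda_{n-1}}{(P_nu)(P_{n-1}u)} .
$$
By (2.13), $|g_n^*|\le e^{N/2}|E|^{-2}$. Apply Lemma 1.2 again, now with $Z:=E^{-2}e^{c_0H}$. We obtain holomorphic functions $h_n^*$ such that $h_n^*-h_{n-1}^*=g_n^*$ and $|h_n^*|\le Ce^{1.01N}|E|^{-2}$. The formula
$$
Q:=\frac1{P_nu}P_n-h_n^*\,\mathcal R\qquad\text{on }O_n
$$
defines one operator on $\Sigma$, and $Qu=1$. By (2.11) and (2.13), its two coefficients are bounded by $e^{4.5N}|E|^{-1}$.

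Define $q_1D_y+q_0:=-fQ$. Then $u$ satisfies (2.2). In the region indicated in (2.12), the coefficients are holomorphic and
$$
|q_0|,\ |q_1|\le e^{-4N}.
$$

**Step 5. Return to real time.** Let $s\ge n_0+1$ be real. On the disc of radius $\beta/2$ about $s$ we have $t'=(1+o(1))\delta(s)$. So $t(\cdot)$ maps this disc univalently onto a domain containing the disc of radius $\beta\delta(s)/4$ about $t(s)$. The Cauchy inequalities give, for $q\in\{q_0,q_1\}$,
$$
|\partial_t^l\partial^\nu q|\le C^{l+|\nu|}\,l!\,\nu!\,\delta(s)^{-l}\exp(-e^{\alpha s}).
$$
The right-hand side tends to zero as $s\to\infty$, that is, as $t\to0-$. By Lemma 1.1(ii) it is at most $C^{l+|\nu|+1}\,l!\,\nu!\,\varphi(l)^l$. Hence $q_0$ and $q_1$, extended by zero for $t\ge0$, belong to $C^\varphi$ and are analytic in the spatial variables.

By (2.13), $u(\cdot,t)\not\equiv0$ for $t(n_0+1)\le t<0$. Since $\ln E(s)\le-H(s)/2$ for large real $s$, estimate (2.11) shows that $u\to0$ uniformly as $t\to0-$. The observation at the end of Section 2.1 and a shift of time complete the proof. ∎

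## 3. Parabolic problems in a cylinder

We now turn to the general problems studied in [15]. We state the criterion for backward uniqueness, prove it, and compare it with earlier work.

### 3.1. The criterion

Let $G\subset\mathbb R^n$, $n\ge2$, be a bounded domain with infinitely smooth boundary $\Gamma$. Put $\Omega:=G\times(0,\tau)$ and $S:=\Gamma\times(0,\tau)$. Consider the problem
$$
Au\equiv\sum_{|\alpha|+2b\beta\le2m}a^{\alpha,\beta}(x,t)D_x^\alpha\partial_t^\beta u=0\quad\text{in }\Omega, \tag{3.1}
$$
$$
B_ju\equiv\sum_{|\alpha|+2b\beta\le m_j}b_j^{\alpha,\beta}(x,t)D_x^\alpha\partial_t^\beta u=0\quad\text{on }S,\qquad j=1,\dots,m. \tag{3.2}
$$
Here $\varkappa:=m/b$ is a positive integer, and the coefficients are infinitely smooth on $\overline\Omega$ and $\overline S$. The problem is called *parabolic* if it satisfies the following two conditions [15, Conditions 2.4 and 2.5].

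**Condition 3.1.** The principal symbol $A^\circ(x,t,\xi,p)$ does not vanish for $\xi\in\mathbb R^n$, $\operatorname{Re}p\ge0$ and $(\xi,p)\ne0$.

**Condition 3.2.** Let $(x,t)\in\overline S$, let $\xi$ be tangent to $\Gamma$ at $x$, and let $\operatorname{Re}p\ge0$ and $(\xi,p)\ne0$. Denote by $\nu$ the inner normal at $x$, and by $\zeta_1^+,\dots,\zeta_m^+$ the roots of $A^\circ(x,t,\xi+\zeta\nu,p)$ with $\operatorname{Im}\zeta>0$. Then the polynomials $B_j^\circ(x,t,\xi+\zeta\nu,p)$ are linearly independent modulo $\prod_l(\zeta-\zeta_l^+)$.

Solutions are taken in the anisotropic Sobolev space $H^{\sigma_0,\sigma_0/(2b)}(\Omega)$, where $\sigma_0:=\max\{2m,m_1+1,\dots,m_m+1\}$. We need two facts about parabolic problems.

(a) Every solution of (3.1), (3.2) is infinitely smooth on $\overline G\times(0,\tau]$ [15, Theorem 3.5].

(b) For all large $\sigma$, the map $\Lambda:=(A,B_1,\dots,B_m)$ is an isomorphism
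$$
H_+^{\sigma,\sigma/(2b)}(\Omega)\leftrightarrow H_+^{\sigma-2m,(\sigma-2m)/(2b)}(\Omega)\oplus\bigoplus_{j=1}^mH_+^{\sigma-m_j-1/2,(\sigma-m_j-1/2)/(2b)}(S)
$$
[15, Theorem 2.4]. The subscript $+$ indicates restrictions of functions that vanish for $t<0$.

We say that the problem has *backward uniqueness* if $u=0$ is its only solution with $\partial_t^ku(\cdot,\tau)=0$ for $0\le k<\varkappa$. All our counterexamples are Dirichlet problems of the form
$$
\partial_tu-\sum_{j,k=1}^na_{jk}(x)\,\partial_j\partial_ku+\sum_{j=1}^na_j(x,t)\,\partial_ju+a_0(x,t)\,u=0\ \text{ in }\Omega,\qquad u|_S=0. \tag{3.3}
$$
The main result of the paper is the following.

**Theorem 3.1.** *Let $\varphi\in\Phi$.*

(i) *If (0.1) holds, then every parabolic problem (3.1), (3.2) with coefficients in $C^\varphi$ has backward uniqueness.*

(ii) *If (0.1) fails, then for every $n\ge4$ and $\tau>0$ there are a bounded domain $G\subset\mathbb R^n$ with analytic boundary and a parabolic problem (3.3) with the following properties. Its coefficients are analytic in $x$ and belong to $C^\varphi$, and it has a nonzero solution $u\in C^\infty(\overline\Omega)$ with $u(\cdot,\tau)=0$.*

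In Gevrey classes it is enough to let only the potential depend on time.

**Theorem 3.2.** *Let $n=3$ and $\gamma>2$, or let $n\ge4$ and $\gamma>1$. Then the conclusion of Theorem 3.1(ii) holds for $\varphi(r)=r^{\gamma-1}$ with a problem (3.3) in which only $a_0$ depends on $t$.*

**Remark 3.1.** The solutions in these examples belong to all the generalized Sobolev spaces of [15]. So no choice of a space in that scale restores uniqueness for the final-value problem.

**Remark 3.2.** The coefficients $a_{jk}$ cannot all be real, by the theorem of Lions and Malgrange [14]. Separating real and imaginary parts gives examples for strongly parabolic systems of two equations with real coefficients. We do not determine the exact threshold for cylinders with $n\le3$, nor for a prescribed domain $G$.

**Corollary 3.1.** *If (0.1) fails and $n\ge4$, there is a parabolic problem (3.3) with coefficients in $C^\varphi$ whose final states $v(\cdot,\tau)$, taken over all its solutions $v$, are not dense in $L_2(G)$.*

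### 3.2. Proofs

*Proof of Theorem 3.1(i).* Let $u$ be a solution with zero data at $t=\tau$. By (a), it is smooth for $t>0$. Condition 3.1 allows us to solve (3.1) for $\partial_t^\varkappa u$. Differentiating the resulting equation, we see that all time derivatives of $u$ vanish at $t=\tau$.

Fix $t_1\in(0,\tau)$ and choose smooth functions $\psi$ and $\zeta$ on $[0,\tau]$ such that

- $\psi=0$ near $t=0$, and $\psi=1$ for $t\ge t_1/4$;
- $0\le\zeta\le1$, $\zeta=0$ for $t\le t_1/2$, and $\zeta=1$ for $t\ge t_1$.

For small $\varepsilon\ge0$ put $u_\varepsilon(x,t):=(\psi u)(x,t-\varepsilon\zeta(t))$. Let $\Lambda_\varepsilon$ be obtained from $\Lambda$ by replacing $t$ with $t-\varepsilon\zeta(t)$ in the coefficients and $\partial_t$ with $(1-\varepsilon\zeta')^{-1}\partial_t$. Since $\Lambda(\psi u)=0$ for $t\ge t_1/4$, we have
$$
\Lambda_\varepsilon u_\varepsilon=\Lambda(\psi u).
$$
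Denote by $u^{[l]}$ and $\Lambda^{[l]}$ the Taylor coefficients of $u_\varepsilon$ and $\Lambda_\varepsilon$ at $\varepsilon=0$. Then
$$
u^{[l]}=\frac{(-\zeta)^l}{l!}\,\partial_t^l(\psi u),\qquad \Lambda u^{[l]}=-\sum_{h=1}^l\Lambda^{[h]}u^{[l-h]}\quad(l\ge1). \tag{3.4}
$$
All the functions $u^{[l]}$ are smooth and vanish near $t=0$, so they lie in the domain of the isomorphism (b).

Fix $\sigma\geq2b$ as in (b). There is an integer $p$ such that the norm of an operator of the form (3.1), (3.2) on these spaces is bounded by a constant times the $C^p$-norms of its coefficients. The coefficients of $\Lambda_\varepsilon$ are finite sums of products of two factors. One factor is a coefficient of $\Lambda$ evaluated at $(x,t-\varepsilon\zeta(t))$. The other is smooth in $t$ and analytic in $\varepsilon$. Consequently, for $h\geq1$,
$$
\|\Lambda^{[h]}\|\le C^h\varphi(h+p)^{h+p}\le C_1^h\,\varphi(h+p)^h,
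$$
where the last step uses the polynomial growth of $\varphi$.

Choose $C_2$ so large that $\|\Lambda^{-1}\|\sum_{h\ge1}(C_1/C_2)^h\le1$. Since $\varphi$ is nondecreasing, induction in (3.4) gives
$$
\|u^{[l]}\|\le\|u^{[0]}\|\,C_2^l\,\varphi(l+p)^l .
$$
The norm here controls $\sup_t\|u^{[l]}(\cdot,t)\|_{L_2(G)}$. Hence, for every $v\in L_2(G)$, the function $g(t):=(u(\cdot,t),v)_{L_2(G)}$ satisfies
$$
|g^{(l)}(t)|\le C^{l+1}\,l!\,\varphi(l+p)^l\qquad\text{on }[t_1,\tau].
$$
The parameter $\varphi(\cdot+p)$ also satisfies (0.1). By the Denjoy–Carleman theorem, $g=0$ on $[t_1,\tau]$. As $v$ and $t_1$ are arbitrary, $u=0$. ∎

*Proof of Theorem 3.1(ii) and Theorem 3.2.* The torus $\mathbb T^{n-1}$ embeds in $\mathbb R^n$ as an analytic hypersurface, obtained from a circle by repeated revolution. A thin normal collar of this hypersurface is a bounded domain $G$ whose closure is analytically diffeomorphic to $\mathbb T^{n-1}\times[0,\pi]$.

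Take an equation and a vanishing solution $u$ from Theorem 2.2 or Theorem 2.1, with $T<\tau$. Add to the operator the terms $-\partial^2$ in the unused variables of $\mathbb T^{n-1}$, and also $-\partial_z^2-1$, where $z\in[0,\pi]$ is the collar variable. The function $u\sin z$ solves the new equation, vanishes on the lateral boundary, and vanishes for $t\ge T$.

In the coordinates of $\mathbb R^n$ this problem has the form (3.3). The change of variables is analytic and independent of $t$, so it preserves the stated properties of the coefficients. Condition 3.1 follows from strong ellipticity. Condition 3.2 holds because $m=1$ and $B_1^\circ=1$. ∎

*Proof of Corollary 3.1.* Write the equation from Theorem 3.1(ii) as $\partial_tu+\mathcal L(t)u=0$, and let $\mathcal L^+(t)$ be the formal adjoint of $\mathcal L(t)$. The Dirichlet problem for $\partial_tv+\mathcal L^+(\tau-t)v=0$ is parabolic, has the form (3.3), and has coefficients in $C^\varphi$.

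For each of its solutions, Green's formula shows that $(v(\cdot,t),u(\cdot,\tau-t))_{L_2(G)}$ does not depend on $t$. This quantity is zero at $t=0$. So every final state $v(\cdot,\tau)$ is orthogonal to the nonzero function $u(\cdot,0)$. ∎

### 3.3. Bibliographical comments

Lions and Malgrange [14] proved backward uniqueness for equations with a Hermitian principal part that is continuously differentiable in time. Agmon and Nirenberg [1] and Bardos and Tartar [5] developed the approach based on logarithmic convexity. Miller [18] and Mandache [17] gave counterexamples with real Hölder continuous coefficients. Del Santo and Prizzi [7] identified the Osgood condition as the sharp modulus of continuity in time for real symmetric principal parts. Theorem 3.1 is the counterpart of their result for the whole parabolic class, where the threshold moves from the Osgood condition to quasi-analyticity.

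For the Laplacian with bounded lower-order terms, solutions can decay at a double exponential rate but cannot vanish. See Krymskii, Logunov and Pagano [12] and Kukavica and Xu [13]. Theorem 2.1 shows that an arbitrarily small analytic change of the principal part destroys all such lower bounds.

Regularity in time of solutions in Denjoy–Carleman classes goes back to Friedman [8] and Tanabe [20], and we claim no novelty of substance for Theorem 3.1(i). Its proof combines the isomorphism theorem of [15] with the parameter trick of Angenent [4].

Passing through an infinite sequence of solutions by means of cutoffs, as in Section 2.3, is the method of P. Cohen and Pliś [19] for non-uniqueness in the Cauchy problem; see also [11, Section 13.6] and Alinhac [3]. Using a first-order term to single out one of two modes also occurs in [12]. Coefficients with one-sided Fourier series, which make an operator triangular, were studied by Gasymov [9]. The growth in Lemma 2.2 is an instance of the spectral instability of non-self-adjoint operators; compare Davies [6]. Lemma 1.2 is the usual solution of the additive Cousin problem, and Step 4 of Section 2.4 is the Koszul complex argument of Hörmander [10]. The new ingredients are the operator (2.1), the special solutions of Lemma 2.2, and their assembly into solutions that vanish in finite time.
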